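\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\IH}{\mathcal{IH}}
\newcommand{\ICb}{\mathcal{I}\overline{\mathcal{C}}}
\newcommand{\Htop}{\mathcal{H}^{\mathrm{top}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\length}{length}
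\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Higher-order homology cylinders and abelianization]{Homology cylinders of higher order in the abelianized homology cobordism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitayama filtered the monoid of homology cylinders over a surface by requiring the markings to induce isomorphisms on solvable quotients of the fundamental groups, and he defined a homology cobordism group for each order.
For every surface of negative Euler characteristic, closed or not, we show that this filtration survives in the abelianization of the ordinary topological homology cobordism group.
Each successive quotient has a free abelian direct summand of infinite rank, represented by irreducible cylinders which act trivially on the solvable quotient in question.
Hence the higher-order homology cobordism groups and their Torelli analogues are not finitely generated, and no map in the tower they form is surjective.
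Our invariants count asymmetric prime factors of the Reidemeister torsion of finite $p$-covers.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma=\Sigma_{g,n}$ for the compact connected oriented surface with genus $g$ and $n\geq 0$ boundary circles, and $\pi$ for its fundamental group.
The homology cylinders over $\Sigma$, which go back to Goussarov~\cite{G} and Habiro~\cite{Hab}, form a monoid $\cC_{g,n}$.
Its quotient by smooth homology cobordism is the group $\cH_{g,n}$ of Garoufalidis and Levine~\cite{GL,Le3}, which contains the mapping class group.
Topological homology cobordism gives a further quotient $\Htop_{g,n}$.

These objects have large abelian quotients.
Morita~\cite{Mo} found one of infinite rank for the Torelli analogue in $\cH_{g,1}$, and Goda and Sakasai~\cite{GS} found one for the monoid of irreducible cylinders.
By means of abelian Reidemeister torsion, Cha, Friedl and Kim~\cite{CFK} mapped $\cH_{g,n}$ onto $(\Z/2)^\infty$ when $b_1(\Sigma)>0$, and onto $\Z^\infty$ when $n>1$.
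Massuyeau and Sakasai~\cite{MS} proved that the rational abelianization of $\cH_{g,1}$ is nonzero for $g\geq1$.
Song~\cite{So} obtained abelian quotients of infinite rank for the subgroup with vanishing extended Milnor invariants, and for the layers of its Cochran--Orr--Teichner filtration.

Our subject is a different filtration, due to Kitayama~\cite{K}.
Let $\pi^{(m)}$ be the derived series, with $\pi^{(0)}=\pi$, and put $\Gamma_m:=\pi/\pi^{(m+1)}$.
A homology cylinder $M$ has \emph{order $m$} if both markings identify $\Gamma_m$ with $\pi_1M/(\pi_1M)^{(m+1)}$.
Such cylinders form a monoid $\cC_{g,n}^{(m)}$.
The irreducible ones which act on $\Gamma_m$ by inner automorphisms form a submonoid $\ICb_{g,n}^{(m)}$.
Cobordisms which respect the same solvable quotient give a tower of groups
\[ \cdots\to\cH_{g,n}^{(2)}\to\cH_{g,n}^{(1)}\to\cH_{g,n}^{(0)}=\cH_{g,n} \]
with Torelli analogues $\IH_{g,n}^{(m)}\subset\cH_{g,n}^{(m)}$.

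Kitayama proved three results about them \cite[Theorems 1.1--1.3]{K}.
The monoids $\ICb_{g,n}^{(m)}$ decrease strictly if $\chi(\Sigma)<0$.
The map $\cH_{g,n}^{(m)}\to\cH_{g,n}^{(0)}$ is not onto if $m>0$ and $b_1(\Sigma)>0$.
Finally, $\ICb_{g,n}^{(m)}$ is not finitely generated if $\chi(\Sigma)<0$ and $n>0$.
The last proof uses a bi-ordering of a free solvable group and does not pass to cobordism classes.
He left open whether the groups $\IH_{g,n}^{(m)}$ are finitely generated.

We show that all the levels are separated by a single homomorphism on the ordinary homology cobordism group.
Here $\Z^\infty$ is the free abelian group of countably infinite rank.

\begin{thm}[Theorem \ref{thm_main}] \label{thm_I1}
If $\chi(\Sigma_{g,n})<0$, then there is a homomorphism
\[ \Phi\colon\Htop_{g,n}\to\bigoplus_{l\geq0}Z_l,\qquad Z_l\cong\Z^\infty, \]
such that for every $m\geq0$
\[ \Phi\bigl(\cC_{g,n}^{(m)}\bigr)=\Phi\bigl(\ICb_{g,n}^{(m)}\bigr)=\bigoplus_{l\geq m}Z_l. \]
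\end{thm}

The hypothesis cannot be weakened: if $\chi(\Sigma)\geq0$, then $\cC_{g,n}^{(m)}=\cC_{g,n}^{(1)}$ for all $m\geq1$ \cite[Lemma 2.4]{K}.
Note that $\Phi$ kills the mapping class group, since mapping cylinders have every order.

\begin{cor} \label{cor_I2}
Suppose that $\chi(\Sigma_{g,n})<0$, and let $m\geq0$.

(i) There is a homomorphism $\cH_{g,n}^{(m)}\to\Z^\infty$ which is surjective on $\IH_{g,n}^{(m)}$ and kills the image of $\cH_{g,n}^{(m+1)}$.
In particular, neither $\cH_{g,n}^{(m)}$ nor $\IH_{g,n}^{(m)}$ is generated, even normally, by the image of the next group in its tower together with finitely many elements.

(ii) Let $\mathcal{F}^m$ be the image of $\cH_{g,n}^{(m)}$ in the abelianization of $\cH_{g,n}$ or of $\Htop_{g,n}$.
Then $\mathcal{F}^m/\mathcal{F}^{m+1}$ has a direct summand $\Z^\infty$.
The same holds for the images of the groups $\IH_{g,n}^{(m)}$.

(iii) There is a surjective monoid homomorphism $\ICb_{g,n}^{(m)}\to\Z^\infty$ which kills $\ICb_{g,n}^{(m+1)}$.
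\end{cor}

Part (i) answers Kitayama's question on finite generation for all these surfaces.
Part (iii) includes closed surfaces.
It also gives the conclusion of \cite[Remark 5.5]{K} without any hypothesis on Whitehead groups.
An elementary argument for the annulus and the torus then gives the optimal range for the monoids.

\begin{thm}[Theorem \ref{thm_monoid}] \label{thm_I3}
If $(g,n)\neq(0,0),(0,1)$, then for every $m$ the monoid $\ICb_{g,n}^{(m)}$ is not finitely generated, and its group completion has an abelian quotient of infinite rank.
\end{thm}

We do not settle the other question of \cite{K}, whether $\cH_{g,n}^{(m)}\to\cH_{g,n}$ is injective; see Remark \ref{rem_open}.

The idea of counting the asymmetric prime factors of torsion along orbits of automorphisms is taken from \cite{CFK}.
The use of $p$-groups to make twisted invariants respect homology cobordism is also well established.
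See Levine~\cite{Le2}, Cha~\cite{Cha} and Song~\cite{So}, and for torsion Cha and Friedl~\cite{CF}.
We apply the count to a finite $p$-cover whose derived length is adapted to $m$.
Two points then need proof.
First, no homology cylinder induces $-1$ on the part of the homology of the cover which comes from $\pi^{(m)}$, so that a prime can be told apart from its conjugate.
Second, a prescribed prime is realized, without its conjugate, by surgery on one knot.

Section \ref{sec_2} recalls the definitions and sets up the cover.
The homomorphisms are defined in Section \ref{sec_3}, and the cylinders which they detect are built in Section \ref{sec_4}.
Section \ref{sec_5} proves the results above.

Homology has integer coefficients when none are shown.
Chain complexes of covering spaces are left modules over the deck group, and the bar on a group ring is the involution which inverts group elements.
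Numbered references to \cite{K} are to the arXiv version.

\section{Definitions} \label{sec_2}

\subsection{Homology cylinders of higher order}

We drop the subscripts $g,n$ from now on, and we put $\Gamma_{-1}:=1$.
The groups $\Gamma_m$ are torsion-free, because each $\pi^{(l)}/\pi^{(l+1)}$ is the first homology group of an orientable surface.

\begin{defn}[\cite{GL,K}]
A \emph{marked $3$-manifold} is a compact connected oriented $3$-manifold $M$ with embeddings $i_\pm\colon\Sigma\to\partial M$ which agree on $\partial\Sigma$ and together identify $\partial M$ with $\Sigma\cup_\partial(-\Sigma)$.
We write $\Sigma_\pm:=i_\pm(\Sigma)$.
We call $M$ a \emph{homology cylinder} if $i_\pm$ induce isomorphisms on homology.
It has \emph{order $m$} if $i_\pm$ also induce isomorphisms $\Gamma_m\to\pi_1M/(\pi_1M)^{(m+1)}$.
It belongs to $\IC^{(m)}$ if these two isomorphisms differ by an inner automorphism, and to $\ICb^{(m)}$ if in addition $M$ is irreducible.
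\end{defn}

Cylinders are considered up to homeomorphisms which preserve orientation and markings, and they are multiplied by stacking.
A \emph{homology cobordism} between $M$ and $M'$ is a compact oriented $4$-manifold $W$ with $H_*(W,M)=H_*(W,M')=0$, whose boundary is $M\cup(-M')$ glued by the markings.
The group $\Htop$ is the quotient of $\cC$ by topological homology cobordisms.
The inverse of $(M,i_\pm)$ in it is $(-M,i_\mp)$.

The group $\cH^{(m)}$ is the quotient of $\cC^{(m)}$ by those smooth homology cobordisms for which both inclusions induce isomorphisms on $\pi_1/\pi_1^{(m+1)}$.
Its subgroup $\IH^{(m)}$ is the image of $\IC^{(m)}$.
Thus there is a natural homomorphism $\cH^{(m)}\to\Htop$.

A marked $3$-manifold is built from a collar of $\Sigma_+$, or of $\Sigma_-$, with $1$-handles and $2$-handles only.
Their numbers agree because $\chi(M)=\chi(\Sigma)$.
Hence $H_1(M,\Sigma_\pm)$, with any twisted coefficients, is the cokernel of a square matrix, and it commutes with change of coefficients.

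\begin{lem} \label{lem_order}
(i) If $M\in\cC^{(m+1)}$, then $H_1(M,\Sigma_+;\Z[\Gamma_m])=0$.

(ii) Let $M$ be a marked $3$-manifold, and let $\rho\colon\pi_1M\to\Gamma_m$ be a homomorphism whose compositions with both $(i_\pm)_*$ are the projection $\pi\to\Gamma_m$.
If $H_1(M,\Sigma_\pm;\Z[\Gamma_{m-1}])=0$ for both signs, then $M\in\IC^{(m)}$.
\end{lem}

\begin{proof}
Part (i) is contained in \cite[Lemma 3.7]{K}.
The $\Gamma_m$-covers of $\Sigma_+$ and $M$ are connected, and their first homology groups $\pi^{(m+1)}/\pi^{(m+2)}$ and $(\pi_1M)^{(m+1)}/(\pi_1M)^{(m+2)}$ are identified by $i_+$.

In (ii), change of coefficients gives $H_1(M,\Sigma_\pm;\Z[\Gamma_{l-1}])=0$ for $0\leq l\leq m$.
For $l=0$ this says that a square integer matrix is onto, hence invertible, so $M$ is a homology cylinder.
Suppose inductively that $\rho$ induces an isomorphism $\pi_1M/(\pi_1M)^{(l)}\to\Gamma_{l-1}$.
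The vanishing then says that $\pi^{(l)}$ maps onto $(\pi_1M)^{(l)}/(\pi_1M)^{(l+1)}$ under each marking.
So both maps $\Gamma_l\to\pi_1M/(\pi_1M)^{(l+1)}$ are onto.
Since $\rho$ induces a common left inverse, they are equal and bijective.
\end{proof}

\subsection{A finite cover adapted to the order} \label{sec_cover}

Until the end of Section \ref{sec_4} we assume $\chi(\Sigma)<0$.
We fix an odd prime $p$ and an integer $m\geq0$, and we put
\[ k:=\max\{m,1\}. \]
For a group $G$ let $P^0G:=G$ and $P^{l+1}G:=[P^lG,P^lG]\,(P^lG)^p$.
The group $\pi$ is not solvable, and it is residually a finite $p$-group, being residually free~\cite{B}.
So we can fix $j\geq1$ with $\pi^{(k-1)}\not\subset P^j\pi$.
Define
\[ \cN(G):=P^jG\cdot G^{(k)},\qquad N:=\cN(\pi),\qquad Q:=\pi/N. \]
Then $Q$ is a finite $p$-group and $N\subset P^1\pi$.
Moreover $Q^{(k-1)}\neq1$, because a nontrivial term of the derived series of the solvable group $\pi/P^j\pi$ differs from the next term.

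Below, spaces are connected and have the homotopy type of finite complexes; this includes compact topological manifolds~\cite{We}.
We write $\wt X$ for the cover of $X$ with fundamental group $\cN(\pi_1X)$.
A \emph{$p$-equivalence} is a map which induces an isomorphism on $H_*(-;\F_p)$.
The next lemma is a standard variant of Stallings' theorem~\cite{St}; compare \cite{Cha}.

\begin{lem} \label{lem_p}
A $p$-equivalence $Y\to X$ induces an isomorphism $\pi_1Y/\cN(\pi_1Y)\to\pi_1X/\cN(\pi_1X)$.
Its lifts $\wt Y\to\wt X$ induce isomorphisms on homology with coefficients in $\F_p$, $\Z_{(p)}$ and $\Q$.
\end{lem}

\begin{proof}
We may assume $Y\subset X$.
If $S$ is a finite $p$-group, then $\F_p[S]$ has a finite filtration whose quotients are trivial modules.
Hence $H_*(X,Y;\F_p[S])=0$ for every homomorphism $\pi_1X\to S$.
Suppose that the inclusion induces an isomorphism on $\pi_1/P^l\pi_1$.
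Taking this quotient for $S$, we find that it induces an isomorphism on $P^l\pi_1/P^{l+1}\pi_1$, and so on $\pi_1/P^{l+1}\pi_1$.
The case $l=j$ of this induction gives the first claim.
Now take $S=\pi_1X/\cN(\pi_1X)$ to get $H_*(\wt X,\wt Y;\F_p)=0$.
The other coefficients follow by finite generation.
\end{proof}

We set
\[ L:=H_1(\wt\Sigma)=N/N^{(1)},\qquad L_{(p)}:=L\otimes\Z_{(p)},\qquad V:=L\otimes\Q. \]
The group $Q$ acts on these by deck transformations.
Let $U_\Z\subset L$ be the image of $\pi^{(m)}\cap N$, let $U\subset V$ be its span, and let $r:=\dim U$.
Both $U_\Z$ and $U$ are $Q$-invariant and contain the image of $\pi^{(k)}$.
If $m=0$, then $U=V$.

\begin{lem} \label{lem_faithful}
The group $Q$ acts faithfully on the span of the image of $\pi^{(k)}$ in $V$.
In particular it acts faithfully on $U$, and $r\geq2$.
\end{lem}

\begin{proof}
Pick $z\in\pi^{(k-1)}$ with nontrivial image in $Q$.
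If $l<k$ and $y\in\pi^{(l)}\cap N$, then $zyz^{-1}y^{-1}$ lies in $\pi^{(l+1)}\cap N$ and has class $(z-1)[y]$.
So the span in question contains $(z-1)^kV$.
This equals $(z-1)V$, since $z$ acts with finite order.

By the Hopf trace formula, the character of $V$ is $-\chi(\Sigma)$ times the regular character plus a positive multiple of the trivial one.
Hence $V$ contains $\Q[Q]$.
If $q\in Q$ acts trivially on $(z-1)V$, then $qz+1=q+z$ in $\Q[Q]$, which forces $q=1$.
Finally, a nontrivial group of odd order does not act faithfully on a rational line.
\end{proof}

A homology cylinder need not act on the lattice $L$, but it acts on $L_{(p)}$.
We now define a group containing all these actions.
The finite $p$-group $E:=\pi/P^1N$ has the normal subgroup $L/pL$, with quotient $Q$.
Let $\cA\subset GL(L_{(p)})\subset GL(V)$ be the group of those $\alpha$ for which there is an automorphism $\theta$ of $E$ with the following properties:

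(a) $\theta$ preserves $L/pL$ and agrees there with the reduction of $\alpha$;

(b) the induced automorphism $\theta_Q$ of $Q$ satisfies $\alpha(qv)=\theta_Q(q)\alpha(v)$ for all $q\in Q$ and $v\in V$.

Inner automorphisms of $E$ show that $Q\subset\cA$, and $Q$ is normal in $\cA$ by (b).

\begin{lem} \label{lem_A}
(i) Let $i,i'\colon\Sigma\to X$ be $p$-equivalences with lifts $\tilde\imath,\tilde\imath'\colon\wt\Sigma\to\wt X$.
Then the automorphism $\tilde\imath_*^{-1}\tilde\imath'_*$ of $L_{(p)}$ belongs to $\cA$.

(ii) No element of $\cA$ restricts to $-1$ on $U$.
\end{lem}

\begin{proof}
(i) Join the images of the base point by a path in $\wt X$, and use its projection to regard $i_*$ and $i'_*$ as maps to the same group $\pi_1X$.
By Lemma \ref{lem_p} both induce isomorphisms $E\to\pi_1X/P^1\cN(\pi_1X)$.
We take $\theta:=i_*^{-1}i'_*$.

(ii) Suppose that $\alpha=-1$ on $U$.
Then (b) gives $qv=\theta_Q(q)v$ for $v\in U$, so $\theta_Q$ is the identity by Lemma \ref{lem_faithful}.
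The Frattini quotient $\pi/P^1\pi$ of $E$ is a quotient of $Q$, so $\theta$ acts trivially on it.
By Burnside's theorem \cite[Theorem 5.1.4]{Go}, such an automorphism of a finite $p$-group has $p$-power order.
On the other hand, $U$ contains a vector of $L\setminus pL$.
By (a), $\theta$ therefore has the eigenvalue $-1$ on $L/pL$.
This is impossible for odd $p$.
\end{proof}

\section{Torsion homomorphisms from the finite cover} \label{sec_3}

\subsection{Linear primes}

In group rings we write $V$ multiplicatively.
The ring $\Q[V]$ is a directed union of Laurent polynomial rings.
It is a domain whose units are the nonzero monomials, and we denote its field of fractions by $\Q(V)$.
It is not a unique factorization domain, so we work with a class of elements which stay prime in every lattice.

\begin{defn}
A \emph{linear prime} is an element
\[ \fp=a_0+a_1v_1+\dots+a_rv_r\in\Q[V], \]
where $v_1,\dots,v_r\in V$ are linearly independent, and the $a_i$ are integers with $2\leq a_1<\dots<a_r$ and $a_0+\dots+a_r=1$.
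We call $(a_i)$ its \emph{coefficient vector} and $(v_i)$ its \emph{exponent vector}.
\end{defn}

The element $\fp$ determines both vectors.
Two linear primes which differ by a unit are equal, as one sees from the sum of the coefficients and from the unique negative coefficient.
The involution and the group $GL(V)$ permute the linear primes and preserve coefficient vectors.

\begin{lem} \label{lem_prime}
(i) A linear prime $\fp$ is prime in $\Q[V]$ and defines a discrete valuation $\nu_\fp$ on $\Q(V)$.

(ii) Let $T\subset V$ be finite.
The linear primes which divide some nonzero element supported in $T$ have only finitely many exponent vectors.

(iii) A nonzero element of $\Q[V]$ is divisible by only finitely many linear primes.
\end{lem}

\begin{proof}
(i) Extend $v_1,\dots,v_r$ to a basis of $V$.
Then $\C[V]$ is the union, over $e\geq1$, of the Laurent polynomial rings in the $e$th roots $t_i$ of the basis vectors.
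In such a ring $\fp=a_0+\sum a_it_i^e$.
This is irreducible, because $r\geq2$ and the Fermat hypersurface is smooth.
So $\fp$ is prime in each of these rings and in their union, over $\C$ and over $\Q$.
Each ring is a direct summand of the larger ones as a module, so the $\fp$-adic valuations are compatible.
The argument over $\C$ applies to any nonzero complex coefficients $a_i$.

(ii) Here we write $V$ additively.
Fix a lattice $\Lambda$ of full rank containing $T$, and suppose that $\fp$ divides a nonzero $x$ supported in $T$.
Put $S:=\sum\Z v_i$ and $D:=[S:S\cap\Lambda]$.
Each of the $D$ characters $\xi$ of $(S+\Lambda)/\Lambda$ extends to $V/\Lambda$.
It then gives an automorphism of $\C[V]$ which fixes $x$ and sends $\fp$ to $a_0+\sum a_i\xi(v_i)v_i$.
These $D$ primes are pairwise non-associate, so their product divides $x$.

Newton polytopes add under multiplication.
Hence $\conv T$ contains a translate of $D\cdot\conv\{0,v_1,\dots,v_r\}$.
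So the vectors $w_i:=Dv_i$ lie in the finite set $\Lambda\cap(\conv T-\conv T)$.
Since $[S:DS]=D^r$, we have
\[ D^{r-1}=[S\cap\Lambda:DS]\leq\Bigl[\Lambda\cap\sum\Q w_i:\sum\Z w_i\Bigr]. \]
As $r\geq2$, this bounds $D$ in terms of $(w_i)$.

(iii) By (ii) we may fix the exponent vector.
Each linear prime divisor with that exponent vector contributes the same simplex to the Newton polytope, so their number is bounded.
\end{proof}

We denote the valuation ring of $\nu_\fp$ by $O_\fp$.
Now fix a linear prime $f$ whose exponent vector is a basis of $U$ contained in $U_\Z$.
Let $\cO$ be its $\cA$-orbit, and let $\overline\cO:=\{\bar\fp:\fp\in\cO\}$.

\begin{lem} \label{lem_orbit}
The sets $\cO$ and $\overline\cO$ are disjoint, and $Q$ acts freely on $\cO$.
\end{lem}

\begin{proof}
If the two orbits meet, then $\alpha(f)=\bar f$ for some $\alpha\in\cA$.
So $\alpha=-1$ on $U$, contrary to Lemma \ref{lem_A}.
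An element of $Q$ fixing $f$ acts trivially on $U$, so it is trivial by Lemma \ref{lem_faithful}.
Since $Q$ is normal in $\cA$, the same holds at every point of $\cO$.
\end{proof}

\subsection{Torsion and homology cobordisms}

Let $(X,Y)$ be a pair for which the inclusion is a $p$-equivalence and there is a $p$-equivalence $\Sigma\to X$.
By Lemma \ref{lem_p}, the preimage of $Y$ in $\wt X$ is $\wt Y$.
A lift of $\Sigma\to X$ identifies $H_1(\wt X;\Q)$ with $V$.
We use $\pi_1\wt X\to H_1(\wt X;\Q)=V$ to define twisted homology of $(\wt X,\wt Y)$.

The chain complex $C_*(\wt X,\wt Y;\Q[V])$ becomes acyclic under the augmentation.
It is therefore acyclic over $\Q(V)$, since the rank of a matrix can only drop under specialization.
A chain contraction over $\Q(V)$ has a common denominator.
By Lemma \ref{lem_prime} (iii), the integers
\[ \nu_\fp(X,Y):=\sum_i(-1)^{i+1}\length_{O_\fp}H_i(\wt X,\wt Y;O_\fp) \]
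thus vanish for all but finitely many linear primes $\fp$.
They are the valuations of the Reidemeister torsion of $(\wt X,\wt Y)$, but we need only this description by lengths.
We define
\[ \psi_f(X,Y):=\frac{1}{|Q|}\sum_{\fp\in\cO}\bigl(\nu_\fp(X,Y)-\nu_{\bar\fp}(X,Y)\bigr). \]

\begin{lem} \label{lem_psi}
The number $\psi_f(X,Y)$ is an integer and does not depend on the $p$-equivalence $\Sigma\to X$ or on its lift.
If $Z\subset Y$ is another $p$-equivalence and $Y$ admits a $p$-equivalence from $\Sigma$, then
\[ \psi_f(X,Z)=\psi_f(X,Y)+\psi_f(Y,Z). \]
\end{lem}

\begin{proof}
Deck transformations of $(\wt X,\wt Y)$ give $\nu_{q(\fp)}(X,Y)=\nu_\fp(X,Y)$ for $q\in Q$.
So integrality follows from Lemma \ref{lem_orbit}.
By Lemma \ref{lem_A} (i), another choice changes the identification with $V$ by an element of $\cA$, and this only permutes the terms of the sum.
For the last claim, use a $p$-equivalence $\Sigma\to Y$ for all three pairs and take the long exact sequence of the triple.
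\end{proof}

For a homology cylinder $M$ we put $\psi_f(M):=\psi_f(M,\Sigma_+)$.
The complex $C_*(\wt M,\wt\Sigma_+;\Q[V])$, formed using $i_+$, consists of one square matrix.
Its determinant $\Delta(M)\in\Q[V]$ is nonzero, and
\[ \nu_\fp(M,\Sigma_+)=\length H_1(\wt M,\wt\Sigma_+;O_\fp)=\nu_\fp(\Delta(M)). \]

The next proposition follows the pattern of \cite[Section 3]{CFK}, carried out in the cover.

\begin{prop} \label{prop_hom}
The invariant $\psi_f$ induces a homomorphism $\Htop\to\Z$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem_psi} to the triple $(M\cdot M',M,\Sigma_+)$.
By excision and the independence of choices, $\psi_f(M\cdot M',M)=\psi_f(M')$.
Hence $\psi_f(M\cdot M')=\psi_f(M)+\psi_f(M')$.

Let $W$ be a topological homology cobordism between $M$ and $M'$.
Then $\wt W$ is a compact oriented $4$-manifold with boundary $\wt M\cup(-\wt M')$.
The involution carries $O_\fp$ to $O_{\bar\fp}$, and all the homology modules involved are torsion.
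So Poincar\'e duality and the universal coefficient theorem give
\[ \length H_i(\wt W,\wt M;O_\fp)=\length H_{3-i}(\wt W,\wt M';O_{\bar\fp}). \]
Thus $\nu_\fp(W,M)=-\nu_{\bar\fp}(W,M')$ for every $\fp$, which implies $\psi_f(W,M)=\psi_f(W,M')$.
By Lemma \ref{lem_psi},
\[ \psi_f(M)+\psi_f(W,M)=\psi_f(W,\Sigma_+)=\psi_f(M')+\psi_f(W,M'). \]
Hence $\psi_f(M)=\psi_f(M')$.
\end{proof}

\begin{prop} \label{prop_vanish}
The homomorphism $\psi_f$ vanishes on $\cC^{(m+1)}$.
\end{prop}

\begin{proof}
If $m\geq1$, let $\epsilon\colon V\to V'$ be the identity.
If $m=0$, let it be the map from $V$ to $V':=H_1(\Sigma;\Q)$ induced by the covering.

Let $M\in\cC^{(m+1)}$.
The normal subgroup $(\pi_1M)^{(m+1)}$ lies in $\pi_1\wt M$ and is killed by $\pi_1\wt M\to V\to V'$.
Indeed, for $m\geq1$ it lies in the commutator subgroup of $\pi_1\wt M\supset(\pi_1M)^{(m)}$, and for $m=0$ the composition factors through $H_1(M;\Q)$.
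So the $\pi_1M$-module induced from the $\pi_1\wt M$-module $\Q[V']$ is a $\Gamma_m$-module.
Lemma \ref{lem_order} (i) gives $H_1(\wt M,\wt\Sigma_+;\Q[V'])=0$.
Hence $\epsilon(\Delta(M))$ is a unit.

On the other hand, $\epsilon(\fp)$ is not a unit for any linear prime $\fp$.
This is clear if $m\geq1$.
If $m=0$, the exponent vector of $\fp$ is a basis of $V$, so some $\epsilon(v_i)$ is nontrivial.
The coefficient of $\epsilon(\fp)$ at this element is at least $2$, while all its coefficients add up to $1$.
Thus no linear prime divides $\Delta(M)$.
\end{proof}

\section{Construction and computation} \label{sec_4}

\subsection{Surgery with prescribed linking}

Let $\widehat\Sigma$ be the $\Gamma_k$-cover of $\Sigma$, so that $H_1(\widehat\Sigma)=\pi^{(k+1)}/\pi^{(k+2)}$.
Its equivariant intersection form is
\[ \lambda(a,b):=\sum_{\gamma\in\Gamma_k}(a\cdot\gamma b)\,\gamma\in\Z[\Gamma_k]. \]
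It satisfies $\lambda(ua,wb)=u\lambda(a,b)\bar w$ and $\lambda(b,a)=-\overline{\lambda(a,b)}$.
We apply $\lambda$ to elements of $\pi^{(k+1)}$ through their homology classes.
The following lemma uses the familiar method of realizing linking numbers by finger moves, as in Levine~\cite{Le1}.

\begin{lem} \label{lem_surgery}
Let $y\in\pi^{(k+1)}$.

(i) There is $\mu\in\Z[\Gamma_k]$ with $\mu-\bar\mu=\lambda(y,y)$.

(ii) Let $c\in\Z[\Gamma_k]$ be any element with $c-\bar c=\lambda(y,y)$.
Then surgery on some framed knot in $\Sigma\times[0,1]$ homotopic to $y$ gives a marked $3$-manifold $M$ with the following properties.
There is a homomorphism $\rho\colon\pi_1M\to\Gamma_k$ which restricts to the projection on both ends, and
\begin{align*}
H_1(M,\Sigma_+;\Z[\Gamma_k])&\cong\Z[\Gamma_k]/\Z[\Gamma_k]c,\\
H_1(M,\Sigma_-;\Z[\Gamma_k])&\cong\Z[\Gamma_k]/\Z[\Gamma_k]\bar c.
\end{align*}
\end{lem}

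\begin{proof}
Let $\Sigma_+$ be the top of $\Sigma\times[0,1]$.
Consider disjoint oriented closed curves $A,B$ in $\widehat\Sigma\times(0,1)$ with generic projections.
Let $\lk(A,B)$ be the sum of the local intersection numbers $A\cdot B$ of the projections over the crossings where $A$ passes under $B$.
Up to a global sign, this is the intersection number of $A$ with the vertical annulus from $B$ to the bottom.
We have
\begin{equation} \label{eq_lk}
\lk(A,B)-\lk(B,A)=A\cdot B.
\end{equation}

Let $J$ be a framed knot homotopic to $y$.
Let $\widehat J$ be its lift in the class of $y$, with push-off $\widehat J'$, and put
\[ c(J):=\sum_{\gamma\in\Gamma_k}\lk(\widehat J',\gamma\widehat J)\,\gamma. \]
By \eqref{eq_lk}, $c(J)-\overline{c(J)}=\lambda(y,y)$, which proves (i).

Given $\gamma\neq1$, push a finger of $J$ along a loop representing $\gamma$ and let it clasp $J$.
This is a homotopy with one crossing change, whose sign we may choose.
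Apart from the constant term, it changes $c(J)$ by $\pm(\gamma+\gamma^{-1})$.
Changing the framing alters the constant term by any integer.
As $\Gamma_k$ is torsion-free, every self-conjugate element of $\Z[\Gamma_k]$ is a sum of an integer and terms $\pm(\gamma+\gamma^{-1})$.
Since $c-c(J)$ is self-conjugate, we can arrange that $c(J)=c$.

Let $X_J$ be the exterior of $J$.
The map $\pi_1X_J\to\pi\to\Gamma_k$ kills the peripheral subgroup, so it defines $\rho$.
Since $H_*(\Sigma\times[0,1],\Sigma_\pm;\Z[\Gamma_k])=0$, excision shows that both modules $H_1(X_J,\Sigma_\pm;\Z[\Gamma_k])$ are freely generated by a meridian of $\widehat J$.
With the meridian suitably oriented, a closed curve $A$ has coordinate $\sum\lk(A,\gamma\widehat J)\gamma$ relative to $\Sigma_+$, and $\sum\lk(\gamma\widehat J,A)\gamma$ relative to $\Sigma_-$.
For $A=\widehat J'$ these are $c$ and $\bar c$.
Surgery kills exactly the submodule generated by this class.
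\end{proof}

Put $R:=\Z[\pi/N^{(1)}]$.
This is a quotient of $\Z[\Gamma_k]$, since $\pi^{(k+1)}\subset N^{(1)}$, and it contains $\Z[L]$.
For $c\in R$, let $c_L\in\Z[L]$ be the part of $c$ supported on $L$.

\begin{lem} \label{lem_y}
There is $y_0\in\pi^{(k+1)}$ such that the image $\lambda_0\in R$ of $\lambda(y_0,y_0)$ satisfies $(\lambda_0)_L\neq0$.
\end{lem}

\begin{proof}
Let $\lambda_L$ be the $\Z[L]$-valued intersection form on $H_1(\wt\Sigma;\Z[L])=N^{(1)}/N^{(2)}$.
By naturality $(\lambda_0)_L=\lambda_L(y_0,y_0)$.

The surface $\wt\Sigma$ does not have exactly one boundary circle.
This is clear if $n\neq1$.
If $n=1$, the boundary curve is null-homologous, so it does not generate $Q$.
Hence every boundary circle of $\wt\Sigma$ is nontrivial in $L$, and $H_*(\partial\wt\Sigma;\Q(L))=0$.
By Poincar\'e duality, $\lambda_L$ is nonsingular on $H_1(\wt\Sigma;\Q(L))$.
This space is nonzero because $\chi(\wt\Sigma)<0$.

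Suppose that $\lambda_L(a,a)=0$ for all $a$.
Then $\lambda_L(a,b)$ is always self-conjugate.
Replacing $a$ by $ua$ with $1\neq u\in L$ gives $\lambda_L=0$, a contradiction.
So there is $y\in N^{(1)}$ with $\lambda_L(y,y)\neq0$.

By Lemma \ref{lem_faithful}, some $\gamma\in\pi^{(k)}$ is nontrivial in $L$.
The element $y_0:=[\gamma,[\gamma,y]]$ lies in $\pi^{(k+1)}$ and has class $(\gamma-1)^2[y]$ in $N^{(1)}/N^{(2)}$.
Hence $\lambda_L(y_0,y_0)=(\gamma-1)^2(\gamma^{-1}-1)^2\lambda_L(y,y)\neq0$.
\end{proof}

We fix such a $y_0$ and put $\ell:=(\lambda_0)_L$.
Both are independent of $f$.

\subsection{Realization of a linear prime}

The ring $R$ is a free left $\Z[L]$-module, with a basis of coset representatives indexed by $Q$.
Let $\Nm(c)\in\Z[L]$ be the determinant of right multiplication by $c\in R$.
The map $\Nm$ is multiplicative.
The diagonal entries of the matrix of $c$ are the elements $q(c_L)$ for $q\in Q$, and the matrix is diagonal if $c\in\Z[L]$.

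\begin{prop} \label{prop_real}
If $\bar f$ does not divide $\ell$, then there is $M\in\ICb^{(m)}$ with $\psi_f(M)=1$.
\end{prop}

\begin{proof}
We construct a family of cylinders $M_t$ for $t\in\Z$, and show that all but finitely many have invariant $1$.
Put
\[ F_1:=\prod_{1\neq q\in Q}q(f),\qquad F:=fF_1,\qquad h:=F-\bar F. \]
These lie in $\Z[U_\Z]$.
The elements $F$, $\bar F$ and $h$ are $Q$-invariant, hence central in $R$.
Since $\bar h=-h$,
\begin{equation} \label{eq_h}
h\bar h=F\bar h+\bar Fh.
\end{equation}

\emph{Step 1: the cylinders.}
Choose lifts $f^*,F^*\in\Z[\Gamma_k]$ of $f,F$ which are supported on the image of $\pi^{(m)}\cap N$.
Put $h^*:=F^*-\overline{F^*}$.
The coefficients of $f$ and of $F$ add up to $1$.
So $f^*$ and $F^*$ map to $1$ in $\Z[\Gamma_{m-1}]$, and $h^*$ maps to $0$.

By Lemma \ref{lem_surgery} (i), write $\lambda(y_0,y_0)=\mu-\bar\mu$.
Let $y_t$ be a product of conjugates of $y_0^{\pm1}$ with class $th^*[y_0]\in H_1(\widehat\Sigma)$.
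Define
\[ w:=-\overline{F^*}h^*\mu,\qquad c_t^*:=f^*\overline{f^*}+t^2\bigl(h^*\mu\overline{h^*}+w+\bar w\bigr). \]
Then
\[ c_t^*-\overline{c_t^*}=t^2h^*(\mu-\bar\mu)\overline{h^*}=\lambda(y_t,y_t). \]
Let $M_t$ be the manifold which Lemma \ref{lem_surgery} (ii) provides for $y_t$ and $c_t^*$.
Since $c_t^*$ and its conjugate map to $1$ in $\Z[\Gamma_{m-1}]$, Lemma \ref{lem_order} (ii) shows that $M_t\in\IC^{(m)}$.

\emph{Step 2: the torsion.}
In $R$, centrality and \eqref{eq_h} give
\[ h\mu\bar h+w+\bar w=(F\bar h+\bar Fh)\mu-\bar Fh\mu-F\bar h\bar\mu=F\bar h\lambda_0. \]
So the image of $c_t^*$ in $R$ factors as
\[ c_t=f\cdot\bigl(\bar f+t^2F_1\bar h\lambda_0\bigr). \]

The surjection $\pi_1M_t\to Q$ induced by $\rho$ kills $\cN(\pi_1M_t)$.
By Lemma \ref{lem_p} its kernel is exactly $\pi_1\wt M_t$.
On this kernel $\rho$ induces a map to $L$ which restricts to the abelianization on $\pi_1\wt\Sigma_+$.
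It therefore agrees with the map $\pi_1\wt M_t\to V$ used in Section \ref{sec_3}.
Consequently
\[ H_1(\wt M_t,\wt\Sigma_+;\Z[L])=H_1(M_t,\Sigma_+;R)\cong R/Rc_t. \]
It follows that $\Nm(c_t)\neq0$ and $\nu_\fp(M_t,\Sigma_+)=\nu_\fp(\Nm(c_t))$ for every linear prime $\fp$.
We have
\[ \Nm(c_t)=F\,x_t,\qquad x_t:=\Nm\bigl(\bar f+t^2F_1\bar h\lambda_0\bigr). \]

\emph{Step 3: the second factor.}
Regard $x_t$ as a polynomial in $t$ over $\Z[L]$, and put $b:=F_1\bar h\ell$.
Expanding the determinant,
\[ x_t=\bar F+t^2\sum_{q\in Q}q(b)\prod_{q'\neq q}q'(\bar f)+(\text{terms of degree at least }4). \]
We claim that no linear prime divides all the coefficients of this polynomial.
One which divides $\bar F$ is $q(\bar f)$ for some $q$.
The primes $q'(\bar f)$ are distinct by Lemma \ref{lem_orbit}.
So $q(\bar f)$ divides the coefficient of $t^2$ only if $\bar f$ divides $b$.
By the same lemma, $\bar f$ divides neither $F_1$ nor $F$, hence not $\bar h=\bar F-F$.
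It does not divide $\ell$ by assumption.
This proves the claim.

For each linear prime $\fp$, the ring $\Q[V]/(\fp)$ is a domain of characteristic zero.
By the claim, $\fp$ thus divides $x_t$ for only finitely many integers $t$.
All the $x_t$ are nonzero and supported in one finite subset of $L$, and all elements of $\cO\cup\overline\cO$ have the same coefficient vector.
By Lemma \ref{lem_prime} (ii), only finitely many elements of $\cO\cup\overline\cO$ divide any $x_t$ at all.
So we can fix $t$ such that none of them divides $x_t$.
Since $F$ is a product of $|Q|$ elements of $\cO$, and $\cO\cap\overline\cO=\emptyset$,
\[ \psi_f(M_t)=\frac1{|Q|}\sum_{\fp\in\cO}\bigl(\nu_\fp(F)-\nu_{\bar\fp}(F)\bigr)=1. \]

\emph{Step 4: irreducibility.}
Each of $\Sigma_\pm$ carries $H_1(M_t)\neq0$.
So every embedded sphere in $M_t$ separates, does not separate $\Sigma_+$ from $\Sigma_-$, and bounds a homology ball.
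By prime decomposition $M_t=M\sharp Y$, where $M$ is irreducible and $Y$ is a homology sphere.
Since $\pi_1Y$ is perfect, $M\in\ICb^{(m)}$, and $(\Sigma\times[0,1])\sharp Y$ has every order.
As $M_t$ is the product of these two cylinders, Propositions \ref{prop_hom} and \ref{prop_vanish} give $\psi_f(M)=1$.
\end{proof}

\section{The filtration in the abelianization} \label{sec_5}

We now let $m$ vary.
The previous sections give the following statement.

\begin{prop} \label{prop_step}
Suppose that $\chi(\Sigma)<0$.
Let $m\geq0$, and let $\mathcal{S}\subset\cC$ be finite.
Then there are a homomorphism $\psi\colon\Htop\to\Z$ and a cylinder $M\in\ICb^{(m)}$ such that $\psi(M)=1$, and $\psi$ vanishes on $\cC^{(m+1)}$ and on $\mathcal{S}$.
\end{prop}

\begin{proof}
Take the cover of Section \ref{sec_cover} for this $m$.
By Lemma \ref{lem_prime} (iii), only finitely many linear primes divide $\ell\cdot\prod_{X\in\mathcal{S}}\Delta(X)$.
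Choose $f$ with a coefficient vector different from all of theirs.
Then $\psi_f$ vanishes on $\mathcal{S}$, and $\bar f$ does not divide $\ell$.
Apply Propositions \ref{prop_hom}, \ref{prop_vanish} and \ref{prop_real}.
\end{proof}

\begin{thm} \label{thm_main}
If $\chi(\Sigma)<0$, then there is a homomorphism $\Phi\colon\Htop\to\bigoplus_{l\geq0}Z_l$, with $Z_l\cong\Z^\infty$, which maps both $\cC^{(m)}$ and $\ICb^{(m)}$ onto $\bigoplus_{l\geq m}Z_l$ for every $m\geq0$.
\end{thm}

\begin{proof}
The set $\cC$ is countable; list it as $X_1,X_2,\dots$.
Choose a sequence $m_1,m_2,\dots$ in which every non-negative integer occurs infinitely often.
By Proposition \ref{prop_step}, we can choose inductively homomorphisms $\psi_s\colon\Htop\to\Z$ and cylinders $M_s\in\ICb^{(m_s)}$ such that $\psi_s(M_s)=1$ and $\psi_s$ vanishes on
\[ \cC^{(m_s+1)}\cup\{X_1,\dots,X_s\}\cup\{M_1,\dots,M_{s-1}\}. \]
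Each cylinder is killed by all but finitely many $\psi_s$.
So $\Phi:=\sum_s\psi_se_s$ is a homomorphism to the free abelian group with basis $e_1,e_2,\dots$.
Let $Z_l$ be spanned by the $e_s$ with $m_s=l$.

If $m_s<m$, then $\psi_s$ vanishes on $\cC^{(m)}$.
Hence $\Phi(\cC^{(m)})\subset\bigoplus_{l\geq m}Z_l$.
Moreover, $\Phi(M_s)-e_s$ is a combination of the $e_{s'}$ with $s'<s$ and $m_{s'}\geq m_s$.
By induction on $s$, the elements $\Phi(M_s)$ with $m_s\geq m$ form a basis of $\bigoplus_{l\geq m}Z_l$.
The corresponding $M_s$ lie in the monoid $\ICb^{(m)}$, which is closed under $(M,i_\pm)\mapsto(-M,i_\mp)$.
So $\Phi$ maps this monoid onto $\bigoplus_{l\geq m}Z_l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_I2}]
Compose $\Phi$ with the projection to $Z_m$.
The result is onto on $\ICb^{(m)}$ and zero on $\cC^{(m+1)}$, and it factors through the abelianization of $\Htop$.
This gives (i) and (iii), and a surjection $\mathcal{F}^m/\mathcal{F}^{m+1}\to Z_m$ in each case of (ii).
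The surjection splits because $Z_m$ is free.
\end{proof}

\begin{rem}
The cylinder $M_s$ may be taken in the $s$th term of the Johnson filtration.
In Lemma \ref{lem_y}, take the commutator with $\gamma$ at least $\max\{s,2\}$ times.
Then $y_0$ and all the $y_t$ lie in the term $\pi_{s+1}$ of the lower central series.
The surgered manifold therefore has a map from its fundamental group to $\pi/\pi_{s+1}$ which restricts to the projection on both ends.
By Stallings' theorem~\cite{St}, it acts trivially on $\pi/\pi_{s+1}$.
With this choice, every term of the Johnson filtration of $\IH^{(m)}$ maps to $\bigoplus_{l\geq m}Z_l$ with finitely generated cokernel.
\end{rem}

It remains to treat the monoids over the annulus and the torus.

\begin{thm} \label{thm_monoid}
If $(g,n)\neq(0,0),(0,1)$, then for every $m$ there is a homomorphism $\ICb^{(m)}\to\Z^\infty$ whose image generates $\Z^\infty$.
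In particular $\ICb^{(m)}$ is not finitely generated.
\end{thm}

\begin{proof}
By Corollary \ref{cor_I2} (iii), we may assume that $\Sigma$ is the annulus or the torus.
Then the boundary of a cylinder consists of tori.
Choose hyperbolic knots $K_1,K_2,\dots$ in $S^3$ with pairwise non-homeomorphic exteriors.
For an irreducible cylinder $M$, let $d_s(M)$ be the number of pieces of its JSJ decomposition which are homeomorphic to the exterior of $K_s$.
For each $M$, almost all $d_s(M)$ vanish.

We check that $d_s$ is additive.
Over the torus, stacking is gluing along an incompressible torus.
Over the annulus, a cylinder with compressible boundary is a solid torus.
It is a product on $\Sigma_+$, and stacking with it does not change the underlying manifold.
Otherwise $M\cdot M'$ is the union of $M$, $M'$ and the product of a pair of pants with a circle, glued along incompressible tori.
In each case the hyperbolic pieces of $M\cdot M'$ are those of $M$ together with those of $M'$.

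Take an essential simple closed curve in $\Sigma\times\{1/2\}$.
Replace its neighborhood by the exterior of an untwisted Whitehead double of $K_s$, exchanging meridian and longitude.
This is the infection construction of \cite[Section 4]{K}.
The result $Y_s$ is irreducible, and its hyperbolic pieces are the exteriors of $K_s$ and of the Whitehead link.
So $d_{s'}(Y_s)$ is $1$ if $s'=s$ and $0$ otherwise.

There is a degree one map $Y_s\to\Sigma\times[0,1]$ which respects the markings.
Its kernel on fundamental groups is normally generated by the commutator subgroup of the group of the Whitehead double.
This subgroup is perfect, because the Alexander polynomial is $1$.
Hence $Y_s\in\ICb^{(m)}$ for every $m$, and $(d_s)_s$ is the required homomorphism.
\end{proof}

\begin{rem} \label{rem_open}
Over a surface with $\chi(\Sigma)<0$, Corollary \ref{cor_I2} shows that every map in the tower has a cokernel with an abelian quotient of infinite rank.
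We have not been able to decide whether these maps are injective, as asked in \cite[Remark 3.17]{K}.
The homomorphisms $\psi_f$ factor through $\Htop$, so they vanish on the kernels.
We also make no claim about the groups $\cH^{(m)}$ over the annulus and the torus.
\end{rem}

\end{document}
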